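\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\swapnumbers
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sub}{\mathrm{Sub}}
\DeclareMathOperator{\tr}{tr}

\title[Short proofs for exotic IRS\MakeLowercase{s}]{Exotic invariant random subgroups in rank one: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

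\begin{document}

\begin{abstract}
Ab\'ert, Bergeron, Biringer, Gelander, Nikolov, Raimbault and Samet showed that limits of fibered $3$-manifolds and aperiodic gluings of arithmetic pieces give invariant random subgroups of $\SO(n,1)$ that lie in no lattice. We give short proofs of both theorems. In dimension three, a degree computation and the pigeonhole principle replace the ending lamination theorem, Minsky's theory of bounded geometry and the covering theorem. For gluings, we show that a lattice would make the gluing pattern an orbit of a map on a finite set.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Invariant random subgroups}

Give the set $\sub_G$ of closed subgroups of a Lie group $G$ the Chabauty topology. An \emph{invariant random subgroup} (IRS) is a conjugation invariant Borel probability measure on $\sub_G$. A random conjugate of a lattice is an example. So is a random conjugate of an IRS of a lattice, and such IRSs are called \emph{induced}.

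In a center-free simple group of higher rank, the Stuck--Zimmer theorem \cite{SZ} leaves no ergodic IRSs besides the lattices, the trivial group and $G$. The main result of \cite{ABB} is that $\SO(n,1)$ has \emph{exotic} IRSs, which almost surely lie in no lattice and so cannot be induced. For $n\geq3$ this rests on two theorems, which we reprove here.

\subsection*{Two constructions in real hyperbolic space}

Let $\Sigma$ be a closed orientable surface of genus at least two. Let $\phi_1,\dots,\phi_k$ freely generate a \emph{Schottky} group $F<\Mod(\Sigma)$, meaning that the orbits of $F$ in Teichm\"uller space are quasi-convex. A \emph{word} is a nonempty finite string $w$ in $\{1,\dots,k\}$, and also stands for the corresponding product of the $\phi_a$. Its mapping torus $M_w$ is hyperbolic and defines a lattice IRS $\mu_w$ of $\PSL_2\BC$.

\begin{theoalph}[{\cite[Theorem 12.8 and Example D]{ABB}}]\label{A}
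Let $w_i$ be words with $|w_i|\to\infty$, let $\mu$ be a weak limit of a subsequence of $(\mu_{w_i})$, and let $\Gamma$ be in the support of the IRS $\mu$.
\begin{enumerate}
\item $\Gamma\backslash\BH^3$ is a doubly degenerate manifold homeomorphic to $\Sigma\times\BR$. Its injectivity radius has a positive lower bound depending only on $\phi_1,\dots,\phi_k$.
\item Let $C\subset\{1,\dots,k\}^\BZ$ be the set of sequences each of whose finite substrings occurs in some $w_i$. If $C$ has no periodic point, then $\Gamma$ lies in no lattice of $\PSL_2\BC$.
\end{enumerate}
\end{theoalph}

For instance, (2) applies to the initial segments of the Thue--Morse sequence.

For the second construction, take compact connected hyperbolic $n$-manifolds $N_0,N_1$ with totally geodesic boundary. Suppose that each has an incoming and an outgoing boundary component, and that all four are identified isometrically with one closed connected hyperbolic manifold. For $\alpha\in\{0,1\}^\BZ$, form $N_\alpha$ from copies of the $N_{\alpha_j}$, $j\in\BZ$, by gluing the outgoing boundary of each to the incoming boundary of the next.

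\begin{theoalph}[{\cite[Theorem 13.6]{ABB}}]\label{B}
Let $n\geq3$, and suppose that $N_0$ and $N_1$ immerse isometrically in non-commensurable arithmetic $n$-manifolds $M_0$ and $M_1$. If $N_\alpha$ covers a hyperbolic orbifold of finite volume, then $\alpha$ is periodic.
\end{theoalph}

Blocks of this kind exist for every $n\geq 3$; see \cite[\S4]{Rai}. Corollary \ref{shift} turns them into exotic IRSs. For completeness, \S\ref{limitsets} also gives a short proof of the theorem of \cite{ABB} on limit sets. We do not revisit the two-dimensional examples.

\subsection*{Earlier work}

The proof of Theorem \ref{A} in \cite{ABB} passes from sequences to Teichm\"uller geodesics, then to ending laminations, then to $3$-manifolds. It uses the ending lamination theorem \cite{BCM} with continuity of the resulting parametrization, the bounded geometry theorems of Minsky and Rafi \cite{Min93,Min01,Rafi}, a strong convergence theorem \cite{AC}, and the covering theorem \cite{Can}. None of these is used below. Apart from the basic properties of Schottky groups, we need only Thurston's construction of the metric on $M_w$ and classical facts about Kleinian groups, all listed in \S\ref{inputs}.

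Several of our ideas have precedents. A degree one map from a model manifold is Minsky's device \cite{Min10}, and degrees of model maps are followed through geometric limits in \cite{BCM}. Uniform models for gluings with bounded combinatorics appear in \cite{BMNS}. Lemma \ref{pigeon} is an algebraic relative of the pigeonhole argument in the covering theorem of Thurston and Canary. Extracting roots to pass from finite index to equality is a standard step in proofs of strong convergence, cf.\ \cite{JM}. What makes the proof short is Proposition \ref{dense}: we never prove that the model map is a quasi-isometry, and only find one base point from which its limit is onto.

The proof of Theorem \ref{B} in \cite{ABB} shows that arbitrary immersions of the two blocks cannot overlap, following Gromov and Piatetski-Shapiro \cite{GPS}; see also \cite{Rai,GL}. It then decomposes the finite volume quotient into pieces and recovers $\alpha$ from their volumes. We keep the commensurability criterion of \cite{GPS}, but need only the case of two blocks that start from the same hypersurface, and we make no decomposition of the quotient.

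\section{Limit sets}\label{limitsets}

Let $G$ be a center-free simple Lie group of real rank one with symmetric space $X$. Write $L(H)\subset\partial X$ for the limit set of a subgroup $H$. The following argument is a shortened form of Osin's proof for countable groups \cite{Osin}.

\begin{prop}[{cf.\ \cite[Theorem A and Proposition 11.3]{ABB}}]
Let $H<G$ be closed, with at least three limit points and no fixed point in $\partial X$. For any IRS of $H$, almost every $\Gamma$ either fixes $L(H)$ pointwise or has $L(\Gamma)=L(H)$. In particular, an IRS of $G$ with no atom at the trivial group has full limit set almost surely.
\end{prop}

\begin{proof}
Choose countably many hyperbolic $h\in H$ whose pairs $(h^-,h^+)$ of repelling and attracting points are dense in $L(H)^2$ \cite[\S8.2]{Gro}. By Poincar\'e recurrence, almost every $\Gamma$ is, for each such $h$, the limit of $h^{-j}\Gamma h^j$ along a sequence $j\to\infty$.

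Suppose $\gamma\in\Gamma$ moves a point of $L(H)$, and take $h$ with $\gamma h^-\neq h^-$. Along the sequence, there are $\gamma_j\to\gamma$ with $h^j\gamma_jh^{-j}\in\Gamma$. For $x\in X$ we have $\gamma_jh^{-j}x\to\gamma h^-\neq h^-$, so north--south dynamics gives $h^j\gamma_jh^{-j}x\to h^+$. Thus $h^+\in L(\Gamma)$, and these points $h^+$ are dense in $L(H)$.
\end{proof}

The hypothesis on fixed points is left implicit in \cite{ABB}. It is needed, since a horospherical group is normal in the stabilizer of its fixed point.

\section{Limits of mapping tori}

In this section we prove Theorem \ref{A}. Here is the plan. A representation of $\pi_1\Sigma$ has a center in $\BH^3$, and changing its marking along a sequence of letters produces a family of centers. For a mapping torus these centers are coarsely dense, because interpolating between them gives a map of degree one. Additivity of the degree shows that density survives in a suitable limit. Both parts of the theorem then follow from the fact that a discrete group has finitely many elements in a compact set.

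\subsection{Notation and quoted results}\label{inputs}
Put $G=\PSL_2\BC$ and $\pi=\pi_1\Sigma$. Fix $o\in\BH^3$ and a finite generating set $S$ of $\pi$. Let $\CD$ be the space of discrete faithful representations $\pi\to G$, let $AH=\CD/G$, and let $Q:\CT\times\CT\to AH$ be the Bers parametrization of quasi-Fuchsian groups by Teichm\"uller space $\CT$. Besides Mostow rigidity, we use the following.

\begin{itemize}
\item[(FM)] \cite[Theorem 1.1 and \S3]{FM} Nontrivial elements of $F$ are pseudo-Anosov. For some $X\in\CT$, the orbit map $f\mapsto fX$ extends continuously to a map from $F\cup\partial F$ to Thurston's compactification of $\CT$, and distinct points of $\partial F$ go to laminations that bind $\Sigma$.
\item[(T1)] \cite[Theorem 4.1]{Thu} If $X_i,X_i'\in\CT$ converge to laminations that bind $\Sigma$, then $Q(X_i,X_i')$ has a convergent subsequence in $AH$.
\item[(T2)] \cite{Thu}, \cite[Chapter 3]{McM} If $f$ is pseudo-Anosov, then $Q(f^{-m}X,f^mX)$ converges to the fiber group of a hyperbolic structure on the mapping torus of $f$.
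\item[(B)] \cite{Bon} If $\rho\in\CD$, then $\rho(\pi)\backslash\BH^3$ is homeomorphic to $\Sigma\times\BR$.
\item[(J)] \cite{Jor} If $\langle g,b\rangle<G$ is discrete and non-elementary, then
$|\tr^2g-4|+|\tr[g,b]-2|\geq1$.
\end{itemize}

Represent each $\phi_a$ by a homeomorphism and lift it to $\widetilde\Sigma$. These lifts and the deck group $\pi$ generate a group $E$. As $F$ is free, $E/\pi=F$. Let $\ell:E\to\BZ$ be the homomorphism that kills $\pi$ and sends each $\phi_a$ to $1$. Then $E$ acts on
\[
Y=\widetilde\Sigma\times\BR\qquad\text{by}\qquad \theta(x,t)=(\theta x,\,t+\ell(\theta)).
\]
For a word $w$, the quotient of $Y$ by $E_w=\langle\pi,w\rangle$ is $M_w$. A \emph{holonomy} of $M_w$ is a discrete faithful representation $h:E_w\to G$, and we call $h|_\pi$ a \emph{fiber representation}.

There are commuting actions of $G$ and $E$ on $\CD$:
\[
(g\cdot\rho)(a)=g\rho(a)g^{-1},\qquad(\rho\cdot\theta)(a)=\rho(\theta a\theta^{-1}).
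\]
Both are free. For $G$ this holds because $\rho(\pi)$ is non-elementary, and for $E$ because $F$ embeds in $\mathrm{Out}(\pi)$ and $\pi$ has trivial center. Note that $\rho(a)\cdot\rho=\rho\cdot a$ for $a\in\pi$. Similarly, if $\rho=h|_\pi$ then $h(\theta)\cdot\rho=\rho\cdot\theta$ for $\theta\in E_w$.

\subsection{Centers}
For $\rho\in\CD$, consider the function $x\mapsto\sum_{s\in S}\cosh d(x,\rho(s)x)$ on $\BH^3$. In the hyperboloid model a geodesic is $e^tv+e^{-t}v'$ with $v,v'$ null, so along it the function has the form $\lambda e^{2t}+\lambda' e^{-2t}+\text{const}$. Both $\lambda$ and $\lambda'$ are positive, since $\rho(\pi)$ fixes no point at infinity. The function is therefore strictly convex and proper. Its unique minimum point $c(\rho)$ is the \emph{center} of $\rho$. It depends continuously on $\rho$, and $c(g\cdot\rho)=gc(\rho)$.

Let $\CK$ be the closure in $\CD$ of the set of all fiber representations of all words. It is $G$-invariant. Put
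\[
\CK_r=\{\rho\in\CK: d(o,c(\rho))\leq r\}.
\]

\begin{lem}\label{compact}
Each $\CK_r$ is compact. Consequently, if $\Lambda<G$ is discrete, only finitely many $\sigma\in\CK_r$ have image in $\Lambda$. If $U$ is an identity neighborhood with $\Lambda\cap U=\{1\}$, their number is bounded in terms of $r$ and $U$.
\end{lem}

\begin{proof}
Let $\sigma_i$ be fiber representations of words $v_i$. By (T2) and Mostow rigidity, after taking complex conjugates if necessary, there are $m_i\geq i$ such that $Q(v_i^{-m_i}X,v_i^{m_i}X)$ is within $1/i$ of $[\sigma_i]$ in a fixed metric on $AH$. Along a subsequence, $v_i^{m_i}$ and $v_i^{-m_i}$ converge to points of $\partial F$. These points are distinct, as one is spelled with the generators and the other with their inverses. By (FM) and (T1), $[\sigma_i]$ has a convergent subsequence. So $\CK/G$ is compact.

Now any sequence $\rho_i\in\CK_r$ has a subsequence with convergent conjugates $g_i\cdot\rho_i$. The points $c(\rho_i)$ and $g_ic(\rho_i)$ are bounded, hence so are the $g_i$. Thus $\CK_r$ is compact. The remaining claims follow because $\sigma\in\CK_r$ is determined by the elements $\sigma(s)$, $s\in S$, which lie in a fixed compact subset of $G$.
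\end{proof}

\subsection{Chains and model maps}
Given $e\in\{1,\dots,k\}^\BZ$, define $\psi_j\in E$ for $j\in\BZ$ by $\psi_0=1$ and $\psi_j=\psi_{j-1}\phi_{e_j}$, and put
\[
A_e=\bigcup_{j\in\BZ}\pi\psi_j.
\]
This is the preimage in $E$ of the line through $1$ with edge labels $e_j$ in the Cayley tree of $F$. If $\theta\in A_e$, then $\theta^{-1}A_e=A_{e'}$ for a shift $e'$ of $e$.

A \emph{chain} is a pair $(\rho,e)$ with $\rho\cdot\theta\in\CK$ for all $\theta\in A_e$. \emph{Rebasing} it at $\theta\in A_e$ gives the chain $(\rho\cdot\theta,e')$. By Lemma \ref{compact}, the chains with $\rho\in\CK_r$ form a compact set.

Suppose $h$ is a holonomy of $M_w$ with image $\Gamma$, and $e$ is the periodic sequence with $e_1\dots e_{|w|}=w$. For $\theta\in A_e$ we have $\theta^{-1}E_w\theta=E_{w'}$, where $w'$ is a cyclic permutation of $w$. So $(h|_\pi)\cdot\theta$ is the restriction of a holonomy of $M_{w'}$ with the same image $\Gamma$. Hence $(h|_\pi,e)$ is a chain. We call it a \emph{periodic chain of $\Gamma$}, and have just seen that rebasing preserves this property.

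For each compact $W\subset Y$ there is a finite set $\Omega(W)\subset E$, independent of $e$, such that
\begin{equation}\label{overlap}
\theta,\theta'\in A_e\ \text{ and }\ \theta W\cap\theta'W\neq\emptyset\quad\Longrightarrow\quad\theta^{-1}\theta'\in\Omega(W).
\end{equation}
Indeed, $|\ell(\theta)-\ell(\theta')|$ is bounded, so $\theta^{-1}\theta'$ lies in one of finitely many cosets of $\pi$, and $\pi$ acts properly on $Y$.

Fix a compactly supported continuous function $\chi\geq0$ on $Y$ such that the $\pi$-translates of $V=\{\chi>0\}$ cover $\widetilde\Sigma\times[0,1]$. The sets $\theta V$, $\theta\in A_e$, form a locally finite cover of $Y$. The \emph{model map} $u:Y\to\BH^3$ of a chain $(\rho,e)$ is defined in the hyperboloid model by
\[
u(y)=\text{the point of $\BH^3$ on the ray through }\sum_{\theta\in A_e}\chi(\theta^{-1}y)\,c(\rho\cdot\theta).
\]
It depends continuously on the chain, uniformly on compact subsets of $Y$. Rebasing at $\theta$ replaces $u$ by $u\circ\theta$, and replacing $\rho$ by $g\cdot\rho$ replaces $u$ by $g\circ u$.

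Let $R$ be the maximum of $d(c(\sigma),c(\sigma\cdot\omega))$ over $\sigma\in\CK_0$ and $\omega\in\Omega(\overline V)$. By equivariance the same bound holds for all $\sigma\in\CK$. Since balls are convex, \eqref{overlap} gives
\begin{equation}\label{near}
d(u(y),c(\rho\cdot\theta))\leq R\qquad\text{for }\theta\in A_e,\ y\in\theta V.
\end{equation}
Call a chain \emph{dense} if for every $g\in G$ there is $\theta\in A_e$ with $g\cdot\rho\cdot\theta\in\CK_R$. In other words, every point of $\BH^3$ is within $R$ of one of the centers $c(\rho\cdot\theta)$. Below, all degrees are taken modulo $2$.

\begin{lem}\label{degree}
Model maps are proper, and a chain whose model map has degree one is dense. The model map of a periodic chain has degree one.
\end{lem}

\begin{proof}
By \eqref{near}, the preimage of the $r$-ball about $o$ is covered by the sets $\theta V$ with $\rho\cdot\theta\in\CK_{r+R}$. There are finitely many such $\theta$, by Lemma \ref{compact} with $\Lambda=\rho(\pi)$ and the freeness of the $E$-action. So $u$ is proper. If it has degree one it is onto, and the chain is dense by \eqref{near}.

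For a periodic chain and $\theta\in E_w$, we have $\theta^{-1}A_e=A_e$ and $\rho\cdot\theta=h(\theta)\cdot\rho$. Therefore $u\circ\theta=h(\theta)\circ u$, and $u$ covers a map $M_w\to h(E_w)\backslash\BH^3$ that is an isomorphism on fundamental groups. This is a homotopy equivalence of closed aspherical manifolds, so it has degree one, and so does $u$.
\end{proof}

\begin{lem}\label{discrete}
There is an open identity neighborhood $U\subset G$ that meets the image of every holonomy of every $M_w$ trivially.
\end{lem}

\begin{proof}
By Lemma \ref{compact} we can choose $U$ so that the inequality in (J) fails whenever $g\in U$ and $b=\sigma(s)$, with $\sigma\in\CK_R$ and $s\in S$. Let $\Gamma$ be the image of a holonomy. Its periodic chains are dense, so $\sigma(\pi)\subset\Gamma$ for some $\sigma\in\CK_R$. If $g\in\Gamma\cap U$, each $\langle g,\sigma(s)\rangle$ is elementary, and hence cyclic because $\Gamma$ is torsion-free and cocompact. Thus $g\cdot\sigma=\sigma$, so $g=1$.
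\end{proof}

\subsection{Passing to the limit}
A priori, several parts of $Y$ that drift apart as $i\to\infty$ might all be mapped near $o$. Their degrees add up to one, however, so one of them suffices.

\begin{prop}\label{dense}
Let $\Gamma_i$ be images of holonomies of $M_{w_i}$. Along a subsequence, there are periodic chains of $\Gamma_i$ that converge to a dense chain.
\end{prop}

\begin{proof}
Start with any periodic chains $(\rho_i,e^i)$ of $\Gamma_i$, with model maps $u_i$, and put
\[
Z_i=\{\theta\in A_{e^i}:\rho_i\cdot\theta\in\CK_R\}.
\]
By \eqref{near}, the sets $\theta V$ with $\theta\in Z_i$ cover $u_i^{-1}(o)$. By Lemmas \ref{compact} and \ref{discrete}, $|Z_i|$ is bounded. Pass to a subsequence so that $Z_i=\{\theta_i^1,\dots,\theta_i^m\}$ and the following hold.
\begin{itemize}
\item For each $p$, the chains rebased at $\theta_i^p$ converge. If $u^p$ is the model map of the limit, then $u_i\circ\theta_i^p\to u^p$ uniformly on compact sets.
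\item For each $p$ and $q$, the element $(\theta_i^p)^{-1}\theta_i^q$ either is independent of $i$, in which case we write $p\sim q$, or eventually leaves every finite subset of $E$.
\end{itemize}

Let $I$ be a set of representatives for the equivalence relation $\sim$. For $p\in I$, choose a relatively compact open set $W_p\subset Y$ that contains $(u^p)^{-1}(o)$ and the sets $(\theta_i^p)^{-1}\theta_i^qV$ for all $q\sim p$. The sets $\theta_i^pW_p$, $p\in I$, cover $u_i^{-1}(o)$. By \eqref{overlap}, they are pairwise disjoint for large $i$. The local degree over $o$ is additive and stable under uniform convergence, so for large $i$
\[
1=\deg u_i=\sum_{p\in I}\deg(u_i\circ\theta_i^p,W_p,o)=\sum_{p\in I}\deg(u^p,W_p,o)=\sum_{p\in I}\deg u^p.
\]
Some $u^p$ has degree one, and its chain is dense by Lemma \ref{degree}.
\end{proof}

\begin{lem}\label{pigeon}
Let $(\rho,e)$ be a dense chain and $\Lambda<G$ a discrete group containing $\rho(\pi)$. Then the subgroup
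\[
\Lambda_0=\{g\in\Lambda: g\cdot\rho\in\rho\cdot E\}
\]
has finite index in $\Lambda$. If $e$ is not periodic, then $\Lambda_0=\rho(\pi)$.
\end{lem}

\begin{proof}
For each $g\in\Lambda$ choose $\theta_g\in A_e$ with $g\cdot\rho\cdot\theta_g\in\CK_R$. These representations have image in $\Lambda$, so by Lemma \ref{compact} there are finitely many of them. If $g$ and $g'$ give the same one, then $g^{-1}g'\in\Lambda_0$. This proves the first claim.

Now let $g\in\Lambda_0$, say $g\cdot\rho=\rho\cdot\theta$. If $\theta\in\pi$, then $g=\rho(\theta)$. Suppose $\theta\notin\pi$. For all $m\in\BZ$ we have
\[
g^{-m}\cdot\rho\cdot\theta_{g^{-m}}=\rho\cdot\theta^{-m}\theta_{g^{-m}},
\]
so $\theta^{-m}\theta_{g^{-m}}$ takes finitely many values. Hence, in the Cayley tree of $F$, all positive and negative powers of $\theta$ stay a bounded distance from the line $A_e/\pi$. That line must be the axis of $\theta$. Then $\theta$ translates it and preserves its edge labels, so $e$ is periodic.
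\end{proof}

\subsection{The proof of Theorem \ref{A}}
Since $\Gamma$ is in the support of $\mu$, we may pass to a subsequence so that $\Gamma$ is the Chabauty limit of groups $\Gamma_i$, each the image of a holonomy of $M_{w_i}$. By Lemma \ref{discrete}, $\Gamma\cap U=\{1\}$, so $\Gamma$ is discrete. By Proposition \ref{dense}, we may assume that periodic chains $(\rho_i,e^i)$ of $\Gamma_i$ converge to a dense chain $(\rho,e)$. Here $\rho_i$ extends to an isomorphism $h_i:E_{w_i'}\to\Gamma_i$, where $w_i'$ is a cyclic permutation of $w_i$. Clearly $\rho(\pi)\subset\Gamma$.

We claim that $\Gamma=\rho(\pi)$. Take $g\in\Gamma$ and write $g=\lim h_i(\theta_i)$. By Lemma \ref{pigeon}, $g^m\cdot\rho=\rho\cdot\theta$ for some $m\geq1$ and $\theta\in E$. The representations
\[
\rho_i\cdot\theta_i^m=h_i(\theta_i)^m\cdot\rho_i\qquad\text{and}\qquad\rho_i\cdot\theta
\]
take values in $\Gamma_i$ and have the same limit. By Lemma \ref{discrete} they eventually agree on $S$, so $\theta_i^m=\theta$ for large $i$. Now $\ell(\theta_i)=\ell(\theta)/m$ is a multiple of $|w_i|$, and $|w_i|\to\infty$. Hence $\ell(\theta_i)=0$, that is, $\theta_i\in\pi$. Roots are unique in $\pi$, so $\theta_i$ is eventually a constant $a$, and $g=\lim\rho_i(a)=\rho(a)$. This proves the claim.

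By (B), $\Gamma\backslash\BH^3$ is homeomorphic to $\Sigma\times\BR$. Every conjugate of $\Gamma$ is a limit of the same kind, so it meets $U$ trivially. It therefore has at most $\kappa=\kappa(U)$ elements that move $o$ by at most $1$. Considering the powers $1,g,\dots,g^\kappa$, we see that no $g\neq1$ in $\Gamma$ moves any point by less than $1/\kappa$. This is the lower bound on the injectivity radius, and it excludes parabolics. Density and the compactness of $\CK_R$ also bound the injectivity radius above, so the limit set is the whole sphere. Thus $\Gamma$ is doubly degenerate, and (1) is proved.

For (2), suppose that $\Gamma$ lies in a lattice $\Lambda$. Finite volume hyperbolic $3$-manifolds have Euler characteristic zero, so $\Gamma\cong\pi$ is not a lattice and has infinite index in $\Lambda$. By Lemma \ref{pigeon}, $e$ is periodic. Any finite substring $v$ of $e$ then has two disjoint occurrences in a longer substring $v'$ of $e$. For large $i$, the string $v'$ is shorter than $w_i$ and occurs in $\cdots w_iw_iw_i\cdots$, where it crosses at most one junction between copies of $w_i$. So $v$ occurs in $w_i$. Hence $e$ is a periodic point of $C$. \qed

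\section{Aperiodic gluings in $\SO(n,1)$}

The idea of this section is that a boundary hypersurface has only finitely many positions in a given finite volume orbifold, and each position determines which block comes next.

\subsection{Notation}
We assume the hypotheses of Theorem \ref{B}, and now put $G=\Isom(\BH^n)$. Fix a half-space $P^+$ bounded by a hyperplane $P$. Write the common boundary manifold as $\Delta\backslash P$, where $\Delta<G$ preserves $P^+$.

For $a\in\{0,1\}$, develop the universal cover of $N_a$ onto a convex set $\widetilde N_a\subset P^+$ so that $P$ covers the incoming boundary by the given identification. The deck group $H_a<G$ contains $\Delta$ and acts cocompactly on $\widetilde N_a$. It lies in an arithmetic lattice $\Gamma_a$ that uniformizes $M_a$.

Choose $t_a\in G$ that takes $P$ to a lift of the outgoing boundary of $N_a$, respecting the given identification, and takes $P^+$ to the side away from $\widetilde N_a$. Then $t_a\widetilde N_b$ is attached to $\widetilde N_a$ as the gluing prescribes. Developing $N_\alpha=\Gamma_\alpha\backslash\BH^n$ one block at a time, in both directions, we get $g_j\in G$ with
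\begin{equation}\label{develop}
g_{j+1}=g_jt_{\alpha_j},\qquad g_jH_{\alpha_j}g_j^{-1}\subset\Gamma_\alpha\qquad(j\in\BZ).
\end{equation}

We will use the criterion \cite[1.6]{GPS}: two arithmetic lattices in $G$ with Zariski dense intersection are commensurable.

\begin{lem}\label{fork}
No discrete subgroup of $G$ contains both $H_0$ and $H_1$.
\end{lem}

\begin{proof}
Let $B\subset\partial\BH^n$ be the open hemisphere on the $P^+$ side of $\partial P$. The components of $\partial\widetilde N_a$ other than $P$ cut off a family $\mathcal B_a$ of disjoint open round caps. Their closures lie in $B$, since these components are at positive distance from $P$.

We claim that $\mathcal B_0\cup\mathcal B_1$ does not cover $B$. Suppose it does, and take a cap $D$ of largest radius, say $D\in\mathcal B_0$. The sphere $\partial D$ misses every cap of $\mathcal B_0$, and it is connected because $n\geq3$. So it lies in a single cap of $\mathcal B_1$. That cap is convex, so it contains $\overline D$ and is larger than $D$, a contradiction.

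Take $\xi\in B$ outside all the caps. A ray from $P$ to $\xi$ lies in $\widetilde N_0\cap\widetilde N_1$. Let $x_j\to\xi$ along this ray, and fix $o\in\BH^n$. By cocompactness there are $a_j\in H_0$ and $b_j\in H_1$ with $a_jo$ and $b_jo$ a bounded distance from $x_j$. If $H_0$ and $H_1$ lie in one discrete group, the bounded sequence $b_j^{-1}a_j$ is constant after passing to a subsequence. The elements $a_ja_1^{-1}=b_jb_1^{-1}$ then belong to $H_0\cap H_1$, and they move $o$ towards $\xi\notin\partial P$. So $H_0\cap H_1$ does not preserve $P$.

As $\Delta\subset H_0\cap H_1$, the Borel density theorem shows that the Zariski closure of $H_0\cap H_1$ contains $\Isom(P)^\circ$. This is a maximal connected subgroup of $G^\circ$, and $H_0\cap H_1$ does not normalize it. So $H_0\cap H_1$ is Zariski dense. By the criterion, $\Gamma_0$ and $\Gamma_1$ are commensurable, contrary to hypothesis.
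\end{proof}

\begin{lem}\label{finite}
If $\Lambda<G$ is a lattice, then $\Delta$ has finitely many fixed points in $\Lambda\backslash G$.
\end{lem}

\begin{proof}
The point $\Lambda g$ is fixed exactly when $g\Delta g^{-1}\subset\Lambda$. Fix finitely many generators $\delta$ of $\Delta$. The elements $g\delta g^{-1}\in\Lambda$ move $go$ by a distance independent of $g$, and they have no common fixed point at infinity. So $go$ cannot project deep into a cusp, and we may choose the representative $g$ in a fixed compact set. There are then finitely many possibilities for the tuple $(g\delta g^{-1})_\delta$. This tuple determines $g$ up to the centralizer of $\Delta$, which has order two.
\end{proof}

\subsection{The proof of Theorem \ref{B}}
Suppose that $\Gamma_\alpha$ lies in a lattice $\Lambda$, and put $z_j=\Lambda g_j$. By \eqref{develop}, $z_j$ is fixed by $H_{\alpha_j}\supset\Delta$. By Lemma \ref{finite}, the $z_j$ lie in a finite set. Stabilizers of points of $\Lambda\backslash G$ are discrete, so by Lemma \ref{fork} no point is fixed by both $H_0$ and $H_1$. Thus $z_j$ determines $\alpha_j$, and hence also $z_{j+1}=z_jt_{\alpha_j}$.

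So $(z_j)_{j\in\BZ}$ is a bi-infinite orbit of a self-map of the finite set $\{z_j:j\in\BZ\}$. This map is onto, hence a permutation. Therefore $(z_j)$ is periodic, and so is $\alpha$. \qed

\begin{cor}[{cf.\ \cite[Corollary 13.7]{ABB}}]\label{shift}
Every ergodic shift-invariant probability measure $\nu$ on $\{0,1\}^\BZ$ gives an ergodic IRS of $G$ consisting of conjugates of the groups $\Gamma_\alpha$. Unless $\nu$ is carried by a periodic orbit, this IRS almost surely lies in no lattice.
\end{cor}

\begin{proof}
Consider the pairs $(\alpha,x)$, where $x$ is an orthonormal frame of $N_\alpha$, with the measure given by $\nu$ and Haar measure on frames. The shift and $G$ act by commuting measure preserving maps. The frames over the zeroth block form a fundamental domain of finite measure for the shift, so the quotient carries a $G$-invariant probability measure. This measure is ergodic, since $\nu$ is ergodic and $G$ is transitive on the frames of each $N_\alpha$. The stabilizer of $x$ is a conjugate of $\Gamma_\alpha$ that depends only on the class of $(\alpha,x)$ in the quotient. Its law is the required IRS.

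There are countably many periodic sequences, so by ergodicity they form a null set unless $\nu$ is carried by one periodic orbit. Now apply Theorem \ref{B}.
\end{proof}

For oriented gluings, using oriented frames gives IRSs of $\SO(n,1)^\circ$. The corollary is phrased in \cite{ABB} in terms of the support of the IRS. It must be read in the almost sure sense, since the closed support of $\nu$ may contain periodic sequences.

\end{document}
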